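\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ev}{ev}

\title[Affine pavings and non-reduced nodal curves]{Existence and non-existence of affine pavings for Hilbert schemes of points on non-reduced nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

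\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The ORS conjecture}
Let $C=\{f=0\}$ be a plane curve germ, possibly non-reduced. Its \textbf{punctual Hilbert scheme} $\Hilb^n(C,0)$ parametrizes the ideals of colength $n$ in $\C[\![x,y]\!]$ that contain $f$. Oblomkov, Rasmussen and Shende \cite{ORS} conjectured that these spaces compute the Khovanov--Rozansky homology of the link of $C$. In the colored version, the multiplicities of the branches become colors of the link components, so that $x^uy^v=0$ corresponds to a colored Hopf link. Su \cite{Su} has given a counterexample to the conjecture in its full generality. In the families where it has been verified, the geometric side is usually computed from an \textbf{affine paving} of $\Hilb^n(C,0)$.

\subsection{Known pavings and stratifications}
The following results are the closest to ours.
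\begin{enumerate}
\item The punctual Hilbert schemes of the plane are paved by affine spaces \cite{ES}, and so are those of the non-reduced line $y^v=0$ \cite{Bej}.
\item Luan \cite{Luan} constructed affine pavings of $\Hilb^n(\{x^uy^v=0\},0)$ for $\min(u,v)\le2$, and used them to verify the colored conjecture for $u=1$. For $|u-v|\le 2$, the same paper gives a stratification by products of tori and affine spaces.
\item Huang, Jiang and Oblomkov \cite{HJO} found such a stratification for all $u,v$, and computed the motivic classes. With $q=Q\mathbb L$ and $(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i)$, their formula is
\begin{equation}\label{eqHJO}
\sum_{n\ge0}[\Hilb^n(\{x^uy^v=0\},0)]\,Q^n=\frac1{(Q;q)_v}\sum_{k=0}^u\binom uk_{\!q}\frac{(Qq^v)^k}{(Qq^{u-k};q)_k}.
\end{equation}
\end{enumerate}
Every coefficient of \eqref{eqHJO} lies in $\mathbb N[\mathbb L]$, as it would if Luan's paving theorem held for all $u,v$. Whether affine pavings exist for $\min(u,v)\ge3$ is left open in \cite[\S1.4]{HJO}. We show that the paving theorem fails for every pair $u,v\ge4$, and we determine the first $n$ at which it fails.

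\subsection{Methods of this paper}
In our counterexamples the cohomology is even and torsion-free, so the obstruction has to come from elsewhere. Put $d=u+v$ and $n=2d$. The ideals $(x^uy^v,g)$, with $g$ a general series of order two, are dense in an irreducible component $Y$ of the Hilbert scheme. The quadratic part of $g$ defines a rational map $Y\dashrightarrow\PP^2$. For $u,v\ge4$, the variety $Y$ is singular over the three points $x^2,xy,y^2$. We prove that a cell dense in $Y$ would be the preimage of the complement of a line, up to codimension two, and that this line would contain all three points. This is impossible.

Most of the work is needed because the cell could meet the boundary of $Y$, where the Hilbert function jumps. We use degenerations of rational cubics and quartics to show that each boundary divisor either is singular on $Y$, or lies in a component that precedes $Y$ in every paving. Incidences between Hilbert function strata, and the resulting singularities, were studied by Granger \cite{Gra}. Our degenerations are in the same spirit, and we prove all of those that we use.

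\subsection{Results of this paper}
We assume $1\le u\le v$ throughout.

\subsubsection{Non-existence of affine pavings}

\begin{theorem}\label{thmmain}
If $u\ge4$, then $\Hilb^{2(u+v)}(\{x^uy^v=0\},0)$ has no affine paving.

More generally, let $C$ be a plane curve germ of multiplicity $d$ whose tangent cone consists of at least two distinct lines, each of multiplicity at least $4$. Then $\Hilb^{2d}(C,0)$ has no affine paving.
\end{theorem}

No compatibility with a group action or with a given stratification is assumed. The theorem also applies to reduced curves, such as $(x^4-y^5)(y^4-x^5)=0$ with $n=16$.

\subsubsection{Affine pavings up to the threshold}
The value $n=2(u+v)$ is the smallest possible. We call a paving \textbf{torus-stable} if every cell is preserved by the torus $\mathbb T=(\C^*)^2$ that scales $x$ and $y$.

\begin{theorem}\label{thmpos}
Let $n\le 2(u+v)$. Then $\Hilb^n(\{x^uy^v=0\},0)$ has an affine paving if and only if $n<2(u+v)$ or $u\le3$, and in that case it has a torus-stable one.

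For all $n\le2(u+v)$, including the case with no paving, its integral cohomology is even and torsion-free. Its Poincar\'e polynomial is the coefficient of $Q^n$ in \eqref{eqHJO} at $\mathbb L=T^2$.
\end{theorem}

\subsubsection{Torus-stable pavings for all $n$}
The pavings of \cite{ES,Bej,Luan} are torus-stable. For pavings of this kind we can treat every colength.

\begin{theorem}\label{thmtorus}
Let $u\ge4$ and $v\ge5$. Then $\Hilb^n(\{x^uy^v=0\},0)$ has a torus-stable affine paving if and only if $n<2(u+v)$.
\end{theorem}

\subsubsection{Remaining cases}
Together with \cite{Luan}, Theorem \ref{thmmain} decides whether all punctual Hilbert schemes of $x^uy^v=0$ are paved, except when $u=3$. For $u=3$ we do not decide the range $n>2v+6$. For $u\ge4$ and $n>2(u+v)$, we prove only Theorem \ref{thmtorus}.

\section{Hilbert scheme of points and affine pavings}

Write $S=\C[\![x,y]\!]$ and $\m=(x,y)$, and let $S_j$ be the space of forms of degree $j$. Punctual Hilbert schemes and their subvarieties carry the reduced structure.

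\subsection{Affine pavings}
\begin{definition}
An \textbf{affine paving} of a variety $X$ is a chain of closed subvarieties $\emptyset=X_0\subset X_1\subset\dots\subset X_r=X$ such that each \textbf{cell} $X_i\setminus X_{i-1}$ is isomorphic to an affine space.
\end{definition}

\begin{lemma}\label{lemlast}
Let $X$ have an affine paving, and let $\mathcal W$ be a non-empty set of irreducible components of $X$. Then some $W\in\mathcal W$ has a dense open subset that is isomorphic to an affine space and meets no other member of $\mathcal W$.
\end{lemma}
\begin{proof}
Take the least $i$ such that $X_i$ contains all members of $\mathcal W$, and put $U=X_i\setminus X_{i-1}$. If $W\in\mathcal W$ is not contained in $X_{i-1}$, then the irreducible set $\overline U$ contains $W$, so $\overline U=W$. Hence there is exactly one such $W$, and $U$ is the required subset.
\end{proof}

\subsection{Stratification by Hilbert function}
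Let $I$ have colength $n$ and \textbf{order} $\nu$, meaning that $I\subset\m^\nu$ and $I\not\subset\m^{\nu+1}$. Let $I_j\subset S_j$ be its space of initial forms of degree $j$. There is a unique sequence $\ba=(a_1,\dots,a_\nu)$ with $a_1\ge\nu$ and $a_{i+1}\ge a_i-1$ such that
\begin{equation}\label{eqtype}
\dim S_j/I_j=\min(j+1,\nu)-\#\{i: a_i+i-1\le j\}.
\end{equation}
We call $\ba$ the \textbf{type} of $I$. Then $\sum a_i=n$, and $\m^j\subset I$ if and only if $j\ge a_\nu+\nu-1$.

Let $Z_\ba$ be the variety of ideals of type $\ba$, let $D_\ba$ be its closure, and let $G_\ba\subset Z_\ba$ be the subvariety of graded ideals. The group $\GL_2$ acts on all three.

\begin{theorem}[\cite{Iar}; see also \cite{Bri}]\label{thmIar}
The varieties $Z_\ba$ and $G_\ba$ are smooth and irreducible, and $G_\ba$ is projective. Taking initial forms makes $Z_\ba$ a Zariski locally trivial bundle of affine spaces over $G_\ba$. Moreover
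$$\dim Z_\ba=n-\nu-\#\{i<i' : a_i+i=a_{i'}+i'\}.$$
\end{theorem}

We also use Macaulay's theorem in the following form. If $I_j\ne0$ and $\dim S_j/I_j=\dim S_{j+1}/I_{j+1}=r$, then $I_j=PS_{j-r}$ for a form $P$ of degree $r$.

The \textbf{contact} of a series with a branch is their intersection number at the origin. For an ordinary $\nu$-fold point $g=0$ and $j\ge\nu-1$, the image of $\m^j$ in $S/(g)$ consists of all functions on the normalization that vanish to order at least $j$ on every branch.

\begin{lemma}\label{lemci}
Let $g=0$ be an ordinary $\nu$-fold point, and let $h$ have contacts $\nu\le a_1\le\dots\le a_\nu<\infty$ with its branches. Then $(g,h)$ has type $\ba$. These ideals form a dense open subset $\Omega_\ba$ of $Z_\ba$.
\end{lemma}
\begin{proof}
For integers $m_1\ge\dots\ge m_\nu$, the series having contact at least $m_i$ with the $i$th branch for all $i$ form an ideal of colength $\sum_i\max(m_i-i+1,0)$. This follows by induction on $\nu$. Indeed, the image of this ideal on the first branch has colength $\max(m_1,0)$, and its colon ideal by the equation of that branch is the analogous ideal for $m_2-1,\dots,m_\nu-1$.

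For $m_i=j-a_i$, the ideal above is $((g)+\m^j):h$. So its colength is the dimension of $((g,h)+\m^j)/((g)+\m^j)$, and taking differences in $j$ gives \eqref{eqtype}. Finally, $\Omega_\ba$ is defined in $Z_\ba$ by two open conditions: $I$ has two generators, and $I_\nu$ contains a squarefree form.
\end{proof}

\subsection{Ideals of type $(d,d)$}
Let $d\ge3$. The type $(d,d)$ corresponds to the Hilbert function $1,2,\dots,2,1$, with the last $1$ in degree $d$. Write $I_2=\C P$ and $I_d=\ker\psi$. Then
$$G_{(d,d)}=\{(P,\psi)\in\PP(S_2)\times\PP(S_d^*):\psi(PS_{d-2})=0\},$$
which is a $\PP^1$-bundle over $\PP(S_2)=\PP^2$. Suppose that $(g,h)\in\Omega_{(d,d)}$, that the branches of $g$ have slopes $p_1,p_2$, and that $h=\eta_ix^d+\cdots$ on the $i$th branch. Then
\begin{equation}\label{eqpsi}
\psi(\varphi)=\frac{\varphi(1,p_1)}{\eta_1}-\frac{\varphi(1,p_2)}{\eta_2}.
\end{equation}

\begin{lemma}\label{lemF}
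For $0\ne\varphi\in S_d$, the equation $\psi(\varphi)=0$ defines a reduced irreducible surface $F_\varphi\subset G_{(d,d)}$. Its projection to $\PP^2$ is an isomorphism away from the finitely many $P$ that divide $\varphi$, and has fiber $\PP^1$ over those. If $P_0^2$ divides $\varphi$, then $F_\varphi$ is singular at every point over $P_0$.
\end{lemma}
\begin{proof}
The equation is linear on each fiber, and it vanishes identically there exactly when $P\mid\varphi$. This gives the first two statements. If $\varphi=P_0^2\varphi'$, then $\psi(\varphi)=\psi((P-P_0)^2\varphi')$ on $G_{(d,d)}$. This vanishes to second order along the fiber over $P_0$.
\end{proof}

\section{Affine pavings for $n\le2(u+v)$}

\subsection{Vertical stratification}
Put $k(I)=\dim S/(I,y)$. The next lemma is the step of Luan's Vertical filtration \cite{Luan}, in the form given in \cite{HJO}.

\begin{lemma}\label{lemvert}
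Let $A$ be a locally closed set of ideals $J$ of fixed colength with $k(J)=k'$. The variety of ideals $I$ with $k(I)=k$ and $(I:y)\in A$ is empty if $k<k'$. Otherwise it is a torsor under a vector bundle of rank $k'$ over $A$.
\end{lemma}
\begin{proof}
These ideals are $I=yJ+(x^k+yz)$, where $z\in S/J$ is uniquely determined by $I$ and is subject only to the equation $yz=-x^k$ in $S/J$. Multiplication by $y$ on $S/J$ has constant corank $k'$, and $x^k$ lies in its image exactly when $k\ge k'$.
\end{proof}

By the Quillen--Suslin theorem, such a torsor over an affine space is an affine space.

Stratify $\Hilb^n(\{x^uy^v=0\},0)$ by the numbers $k_i=k(I:y^i)$ for $0\le i\le v$. The sums $k_0+\dots+k_i=\dim S/(I,y^{i+1})$ are upper semicontinuous, so the strata are the successive differences in a chain of closed subsets. Now $x^uy^v\in I$ means that $x^u\in(I:y^v)$. Hence each stratum is an iterated torsor over one of the varieties
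$$K(k,m)=\{J: x^u\in J,\ k(J)=k,\ \dim S/J=m\},\qquad k\le u,\quad m\le n-kv.$$

\subsection{The cells}
\begin{proof}[Proof of Theorem \ref{thmpos}]
The non-existence statement is Theorem \ref{thmmain}, which is proved below. For the rest we examine $K(k,m)$.

If $m\le u$, the condition $x^u\in J$ is automatic, and repeated use of Lemma \ref{lemvert} paves $K(k,m)$. This covers $k=0$. It also covers $k\ge3$, where $m\le2u-v\le u$. The variety $K(1,m)$ consists of the ideals $(x-\sigma(y),y^m)$ with $u\ord\sigma\ge m$, so it is an affine space.

Now let $k=2$ and $u<m\le2u$. Stratify further by the numbers $a\ge b\ge1$ such that $S/J\cong\C[y]/(y^a)\oplus\C[y]/(y^b)$ as a $\C[y]$-module. Then $(J:y^b)=(x-\alpha,y^{a-b})$, and
$$J=\big(p,\ y^b(x-\alpha),\ y^a\big),\qquad p=(x-\alpha)(x-\delta)-y^{a-b}\beta.$$
Here $\alpha,\beta,\delta\in\C[y]$ satisfy $\deg\alpha<a-b$ and $\deg\beta,\deg\delta<b$, and $\alpha,\delta,y^{a-b}\beta$ vanish at $0$. Before we impose $x^u\in J$, their coefficients are free coordinates. There are three cases.

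\begin{enumerate}
\item Let $a-b\ge2$ and $b\le u-2$. Modulo $p$ we have $x^j=A_j+B_j(x-\alpha)$, where $A_1=\alpha$, $B_1=1$ and
$$A_{j+1}=\alpha A_j+y^{a-b}\beta B_j,\qquad B_{j+1}=A_j+\delta B_j.$$
By induction, $\ord B_j\ge j-1$ and $A_j\equiv\alpha^j\pmod{y^{a-b+j-2}}$. So $x^u\equiv\alpha^u$ modulo $J$. The condition $x^u\in J$ becomes $u\ord\alpha\ge a$, which defines a linear subspace.

\item Let $a-b\le1$ and $m<2u$. If $p\notin\m^2$, then $S/J=\C[x]/(x^m)$ and $x^u\notin J$. If $p\in\m^2$, then $J\supset\m^{b+1}\supset\m^u$. We again get a linear subspace.

\item The remaining strata have $m=2u$ and $b\ge u-1$, and they occur only for $n=2(u+v)$. Their union is the closed set $K'$ of ideals of type $(u,u)$ in $K(2,2u)$. For $u=2$ it is a projective line. For $u\ge3$, Theorem \ref{thmIar} shows that $K'$ is a bundle of affine spaces over the open set $F'\subset F_{x^u}$ where $P=x^2-e_1xy+e_2y^2$.
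\end{enumerate}

For $u=3$, put $\eta=e_1^2-e_2$, $s=\psi((x+e_1y)y^2)$ and $t=\psi(y^3)$. Then
$$F'=\{\eta s=e_1^3t\}\subset\A^2_{e_1,\eta}\times\PP^1_{s:t}.$$
This surface is paved by $\{s=0\}\cong\A^1$ and $\{s\ne0\}\cong\A^2$. The bundle $K'\to F'$ has fiber $\A^1$, so it is trivial over both cells. This completes the construction of the pavings, and all their cells are torus-stable.

For $u\ge4$, the map $F'\to\A^2$ is proper, and it is an isomorphism except for one fiber $\PP^1$. So $H^*_c(F',\mathbb Z)$ is $\mathbb Z$ in degrees $2$ and $4$, and zero otherwise. Thus all our pieces have even, torsion-free cohomology with compact supports. By the long exact sequences, so does the Hilbert scheme, and its Poincar\'e polynomial is obtained from its motivic class by setting $\mathbb L=T^2$.
\end{proof}

\section{Degenerations of ideals}

\subsection{A family of rational curves}
Let $\nu\in\{2,3\}$. Fix distinct numbers $r_0,\dots,r_\nu$. For $c\in\C^{\nu+1}$ put
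$$\ell_j=y-r_jx,\qquad g_0=\prod_j\ell_j,\qquad g_c=g_0-\sum_jc_j\frac{g_0}{\ell_j}.$$
Ordinary triple and quadruple points are isomorphic to their tangent cones. So, after a change of coordinates, every ideal in $\Omega_{(b_0,\dots,b_\nu)}$ has the form
\begin{equation}\label{eqnormal}
(g_0,h),\qquad h|_{\ell_j=0}=\kappa_jx^{b_j}(1+\phi_j(x)).
\end{equation}
Here $\kappa_j\ne0$, and the $\phi_j$ are polynomials without constant term. We write $1_j$ for the function on the normalization of $g_0=0$ that is $1$ on the $j$th line and $0$ on the others.

If all $c_j\ne0$, then $s=y/x$ identifies the normalization of $g_c=0$ with $\PP^1\setminus\{r_0,\dots,r_\nu\}$. When $t=\sum c_j\ne0$, we can write
\begin{equation}\label{eqparam}
x=\sum_j\frac{c_j}{s-r_j}=t\,\frac{\prod_{i=1}^\nu(s-p_i)}{\prod_{j}(s-r_j)},
\qquad c_j=t\,\frac{\prod_i(r_j-p_i)}{\prod_{j'\ne j}(r_j-r_{j'})}.
\end{equation}
If the $p_i$ are distinct, the only singularity of the curve is an ordinary $\nu$-fold point at the origin, with slopes $p_i$. A regular function on the normalization that vanishes to order at least $\nu-1$ at every $p_i$ is then the restriction of a polynomial. If $c_i=o(c_0)$ for all $i\ge1$, we can number the $p_i$ so that
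\begin{equation}\label{eqroots}
p_i-r_i\sim-(r_i-r_0)\,c_i/c_0.
\end{equation}

For small $c$, the curve has $\nu+1$ \textbf{sheets} over a neighborhood of the circle $|x|=1$, the $j$th one close to $\ell_j=0$. The functions $e_i=c_i/\ell_i$ have sum $1$ on the curve. Hence on the $j$th sheet each $e_i$ extends holomorphically to all small $c$, with value $\delta_{ij}$ at $c=0$. In particular $\ell_j\sim c_j$ on the $j$th sheet.

Given the polynomials $\phi_j$, put
$$w=1+\sum_j\phi_j(xe_j).$$
Since $xe_j=c_j/(s-r_j)$, this function is regular on the normalization. As $c\to0$, it tends to $1+\phi_j(x)$ on the $j$th sheet. By \eqref{eqparam}, $w(p_i)\to1$ if $t\to0$ and the $p_i$ stay bounded.

\begin{lemma}\label{lemlimit}
Let $c\to0$ along a sequence, and let $I_c\ni g_c$ be ideals of fixed colength that converge to $I$. Let $h_c\in I_c$ be polynomials that converge uniformly on every sheet over $|x|=1$. Then $I$ contains $g_0$ and a series whose restriction to $\ell_j=0$ is the limit of $h_c$ on the $j$th sheet, for every $j$.
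\end{lemma}
\begin{proof}
Reduce $h_c$ modulo $g_c$ to a polynomial of degree at most $\nu$ in $y$. By Lagrange interpolation, its coefficients converge uniformly on $|x|=1$. They therefore converge on the disc, and so do their Taylor coefficients.
\end{proof}

\subsection{Raising the order}
\begin{lemma}\label{lemadj}
Let $\nu\in\{2,3\}$. Let $\bb=(b_0,\dots,b_\nu)$ and $\ba=(a_1,\dots,a_\nu)$ be non-decreasing types with the same sum, such that $a_j>b_j$ for $j\ge1$. Then $Z_\bb\subset D_\ba$.
\end{lemma}
\begin{proof}
Fix the $r_j$ and $\phi_j$. For general $\gamma_1,\dots,\gamma_\nu$ and small $t>0$, put
$$p_i=r_i+\gamma_it^{(b_i-b_0)/(a_i-b_i)},\qquad h_c=t^{b_0}w\,\frac{\prod_i(s-p_i)^{a_i}}{\prod_j(s-r_j)^{b_j}},$$
where $c$ is given by \eqref{eqparam}. Then $(g_c,h_c)\in\Omega_\ba$. On the $j$th sheet we have $s-r_j\sim c_j/x$ and $s-p_i\sim r_j-p_i$ as $t\to0$. So $h_c$ tends there to $\kappa_jx^{b_j}(1+\phi_j)$, where
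$$\kappa_j=C_j\lim_{t\to0}t^{b_0-b_j}\prod_i(r_j-p_i)^{a_i-b_j}\in\C^*$$
and $C_j$ depends only on $r_0,\dots,r_\nu$ and $b_j$. By Lemma \ref{lemlimit} and comparison of colengths, $(g_c,h_c)$ tends to the ideal \eqref{eqnormal}.

It remains to show that $\gamma\mapsto(\kappa_j/\kappa_0)_{j\ge1}$ is dominant. Let $E=\{i\ge1:b_i=b_0\}$. For $i\in E$, the point $p_i$ is a free parameter independent of $t$. For $j\in E$, the ratio $\kappa_j/\kappa_0$ depends only on these parameters, and
$$\frac{\partial\log(\kappa_j/\kappa_0)}{\partial p_i}=\frac{(a_i-b_0)(r_j-r_0)}{(p_i-r_0)(p_i-r_j)}\qquad(i,j\in E).$$
Up to scaling rows and columns this is a Cauchy matrix, so it is invertible. For each remaining $j\ge1$, the ratio $\kappa_j/\kappa_0$ is $\gamma_j^{a_j-b_j}$ times a nonzero function of $(p_i)_{i\in E}$. This proves dominance.
\end{proof}

\subsection{Degenerations in order three}
By Theorem \ref{thmIar}, the types of order three with $\dim Z_\ba=n-4$ are $(a,a-1,b)$ with $b\ge a-1$, and $(a,b,b-1)$ with $b\ge a$. Let $\ba^+$ denote the non-decreasing rearrangement of $\ba$.

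\begin{lemma}\label{lemthree}
\begin{enumerate}
\item Let $\ba=(a,a-1,b)$ with $a\ge4$ and $b\ge a-1$. Then $Z_\ba\subset D_{\ba^+}$.
\item Let $\ba=(a,b,b-1)$ with $b\ge\max(a,4)$. Then the ideals $J:\m$ with $J\in\Omega_{(a,b,b)}$ are dense in $Z_\ba$, and $Z_\ba\subset D_{\ba^+}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $J=(g,h)\in\Omega_{(a-1,a-1,b)}$ be as in Lemma \ref{lemci}. The ideal $I=(g)+\m h=(g)+(J\cap\m^a)$ has type $\ba$. The ideals $J$ depend on $n-4$ parameters, and replacing $g$ by $g+\lambda h$ gives one more parameter for the pair $(J,I)$. Since $I$ has at most three generators, the socle of $S/I$ has dimension at most two. So $I$ determines $J$ up to at most one parameter, and the ideals $I$ are dense in $Z_\ba$.

We may take $g=g_0$, with contact $a-1$ on the line $\ell_0=0$. For $\epsilon\ne0$, the ideal $(g_0,(x+\epsilon(1-1_0))h)$ lies in $\Omega_{\ba^+}$ and contains $\ell_0h$. Its limit as $\epsilon\to0$ also contains $xh$, so the limit is $I$.

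(2) For $J\in\Omega_{(a,b,b)}$, the ideal $I=J:\m=J+\m^{b+1}$ has type $\ba$ and at most three generators. The ideals $J$ depend on $n-2$ parameters, and $J/\m I$ is a hyperplane in $I/\m I$. So the ideals $I$ depend on at least $n-4$ parameters, and they are dense.

Write $J=(g_0,h)$. The ideals $(g_0,(1+\epsilon1_2/x)h)$ lie in $\Omega_{\ba^+}$ for $\epsilon\ne0$. Their limit contains $J$ and has colength one less, so it is $J:\m$.
\end{proof}

Let $4\le a\le b$. We call an ideal \textbf{$(a,b)$-cuspidal} if in suitable coordinates it is $(x(y^2-x^3),h)$, where $h$ has contact $a$ with the line and $2b$ with the cusp. By restricting to the two branches, we see that we may take
\begin{equation}\label{eqcusp}
h=y^{a-2}(y^2-x^3)w_1(y)+x^bw_2(x)+x^{b-1}y\,w_3(x),
\end{equation}
where the $w_i$ are polynomials and $w_1(0)w_2(0)\ne0$.

\begin{lemma}\label{lemcusp}
An $(a,b)$-cuspidal ideal is a limit of ideals in $\Omega_{(a,b-1,b+1)^+}$ for which the tangent line of the branch of contact $b+1$ tends to $y=0$.
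\end{lemma}
\begin{proof}
Let $N_\epsilon=y^2-x^2(x+\epsilon^2)$. On the curve $N_\epsilon=0$, the function $s=y/x$ satisfies $s^2=x+\epsilon^2$. Using this relation and $xs=y$, rewrite $x^{b-1}(s+\epsilon)^2(w_2+sw_3)$ as a polynomial $R_\epsilon$ in $x,y,\epsilon$ of degree at most one in $y$. It is divisible by $x$, and $R_0=x^bw_2+x^{b-1}yw_3$. Consider the ideals $(xN_\epsilon,\ y^{a-2}N_\epsilon w_1+R_\epsilon)$. For small $\epsilon\ne0$, the second generator has contact $a$ with $x=0$, contact $b-1$ with the branch of slope $\epsilon$, and contact $b+1$ with the branch of slope $-\epsilon$.
\end{proof}

\section{Components of $\Hilb^{2d}(C,0)$}

In this section and the next two, $C=\{f=0\}$ satisfies the general hypothesis of Theorem \ref{thmmain}. Let $f_d$ be the initial form of $f$. Then $d\ge8$, and $P^2\mid f_d$ for every quadratic factor $P$ of $f_d$. Put $n=2d$ and $X=\Hilb^n(C,0)$. We will often use that the $\GL_2$-translates of $f_d$ span $S_d$.

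\subsection{Dimension}
\begin{lemma}\label{lemdim}
We have $\dim X\le n-3$.
\end{lemma}
\begin{proof}
The strata of order at least three have dimension at most $n-3$. A stratum $Z_{(a_1,a_2)}$ has dimension at most $n-2$, and $a_2\ge d$, so $I_d\ne S_d$ on it. Since it is irreducible and $\GL_2$-stable, it meets $X$ in a subset of smaller dimension.

Up to exchanging $x$ and $y$, an ideal of order one is $(y-\sigma_1x-\dots-\sigma_{n-1}x^{n-1})+\m^n$. If it contains $f$, then $\sigma_1$ is a root of $f_d(1,s)$, of some multiplicity $\mu<d$. We may assume $\sigma_1=0$. Give $x,y$ the weights $1,2$. The part of $f$ of lowest weight has weight at most $d+\mu<n$, so it must vanish at $(1,\sigma_2)$. This leaves finitely many values of $(\sigma_1,\sigma_2)$.
\end{proof}

\begin{definition}
Put
$$H=Z_{(d,d)},\qquad Y^\circ=X\cap H,\qquad Y=\overline{Y^\circ},\qquad V=\{I\in X:\m^d\subset I\}.$$
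Let $\DD$ be the set of varieties $D_{(a_1,a_2,a_3)}$ with $a_1\le a_2\le a_3\le d-2$ and $a_1+a_2+a_3=n$. These conditions force $a_1\ge4$.
\end{definition}

Every ideal in $H$ contains $\m^{d+1}$, so $Y^\circ$ is the preimage of the surface $F=F_{f_d}$ of Lemma \ref{lemF}. Thus $Y$ is irreducible of dimension $n-3$. The set $V$ is a union of strata of order at least three, and the members of $\DD$ are its components of dimension $n-3$. By Lemma \ref{lemdim}, the variety $Y$ and the members of $\DD$ are irreducible components of $X$. We will apply Lemma \ref{lemlast} to $\DD\cup\{Y\}$.

\begin{example}
For $f=x^4y^4$, we have $\dim X=13$ and $\DD=\{D_{(4,6,6)},D_{(5,5,6)}\}$.
\end{example}

\subsection{A criterion for lying in $Y$}
Every $I\in\overline H$ satisfies $\m^{d+1}\subset I\subset\m^2$. The only type of order two with this property is $(d,d)$, so the ideals in $\overline H\setminus H$ have order at least three.

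Let $\widetilde H\subset\overline H\times\PP(S_d^*)$ be the closure of the graph of $I\mapsto\psi$. Let $\widehat H\subset\overline H\times\PP(S_d^*)\times\Hilb^{n-1}(\C^2,0)$ be the closure of the graph of $I\mapsto(\psi,I+\m^d)$. Both are stable under changes of coordinates.

\begin{lemma}\label{lemgraph}
\begin{enumerate}
\item In $\widetilde H$ and in $\widehat H$, the locus $\psi(f_d)=0$ is the closure of the graph over $Y^\circ$. In particular, $I\in Y$ whenever the fiber of $\widetilde H$ over $I$ is infinite.
\item Let $I\in\Omega_{(b_0,b_1,b_2)}$ have colength $n$, with $b_1<b_2\le d-1$. Let $\ev\in S_d^*$ be evaluation at a tangent vector of the branch of contact $b_2$. Then $(I,\ev)\in\widetilde H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every component of the locus has dimension $n-3$. A component lying over $\overline H\setminus H$ would be a component of the complement of the graph, and so it would be $\GL_2$-stable. On it, $\psi$ would kill all translates of $f_d$, which is impossible. For the last statement, a projective variety of positive dimension meets every hyperplane.

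(2) Use the families in the proof of Lemma \ref{lemadj} with $\ba=(d,d)$. There $h_c$ is a constant multiple of $w\prod_j\ell_j^{d-b_j}$. So in \eqref{eqpsi} we may take $\eta_i=w(p_i)\prod_j(p_i-r_j)^{d-b_j}$, which has exact order $t^{b_i-b_0}$. Hence $\eta_2/\eta_1\to0$ and $\psi\to\ev$. This proves the claim for general $\kappa_j$ in \eqref{eqnormal}, and therefore for all $\kappa_j$.
\end{proof}

\section{Boundary divisors of $Y$}

A \textbf{boundary divisor} is an irreducible component of $Y\setminus Y^\circ$ of dimension $n-4$.

\subsection{Divisors not contained in $V$}
We use Hironaka's lemma \cite[Lemma III.9.12]{Har}. Let $A$ be a local ring of an irreducible variety, and let $z\in A$. Suppose that $zA$ has a single minimal prime $\mathfrak p$, that $z$ generates $\mathfrak pA_{\mathfrak p}$, and that $A/\mathfrak p$ is normal. Then $\mathfrak p=zA$. In particular, if $A/\mathfrak p$ is regular, then so is $A$.

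\begin{lemma}\label{lemout}
The variety $Y$ is singular along every boundary divisor $B\not\subset V$.
\end{lemma}
\begin{proof}
On $\overline H\setminus V$ the map $S_d\to S/I$ has rank one, so $\psi$ is a morphism there. By Lemmas \ref{lemgraph} and \ref{lemF}, the equation $\psi(f_d)=0$ defines an irreducible, generically reduced divisor with support $Y\setminus V$. By Hironaka's lemma, it is enough to show that $\overline H$ is singular along $B$.

Since $B\not\subset V$, the set $B$ is not $\GL_2$-stable. So $\overline{\GL_2\cdot B}\subset\overline H\setminus H$ has dimension at least $n-3$. It must then be $D_\bb$ with $3\le b_0\le b_1\le b_2=d-1$. We show that $\overline H$ is singular at a general point $I=(g_0,h)$ of $Z_\bb$.

Put $\alpha_j=d-b_j$, so that $\alpha_0\ge\alpha_1\ge2$, $\alpha_2=1$ and $\sum\alpha_j=d$. After rescaling the constants in \eqref{eqnormal}, we have
\begin{equation}\label{eqnormal2}
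h|_{\ell_j=0}=\kappa_j(1+\phi_j)\prod_{i\ne j}\ell_i^{\alpha_i}.
\end{equation}
Consider the curve
$$\Gamma=\{c\in\C^3:\ c_0^{\alpha_0}/\kappa_0=c_1^{\alpha_1}/\kappa_1=c_2/\kappa_2\}.$$
It is isomorphic to a reduced plane curve that is singular at $0$, so $\dim T_0\Gamma=2$. As $c\to0$ along a branch of $\Gamma$, we have $c_2/c_0\to0$, while $c_1/c_0$ tends to $0$ or to a root of $z^{\alpha_0}=\kappa_1/\kappa_0$. So for general $\kappa_j$, the slopes $p_1,p_2$ stay bounded and distinct. For small $c\in\Gamma\setminus\{0\}$, put
$$h_c=\frac{\kappa_2}{c_2}\,w\prod_j\ell_j^{\alpha_j}.$$
Then $(g_c,h_c)\in H$.

On the $j$th sheet, $h_c=\kappa_je_j^{-\alpha_j}w\prod_{i\ne j}\ell_i^{\alpha_i}$. This expression is holomorphic for all small $c\in\C^3$. Interpolate the three expressions by a quadratic polynomial in $y$, and discard the negative powers of $x$ in the Laurent expansions of its coefficients. We obtain a holomorphic family $\tilde h_c$ on $|x|<1$. It agrees with $h_c$ modulo $g_c$ for $c\in\Gamma\setminus\{0\}$, and with $h$ modulo $g_0$ for $c=0$. The complete intersections $g_c=\tilde h_c=0$, taken near the origin, form a flat family of length $n$. They define a holomorphic map $\Theta:(\C^3,0)\to\Hilb^n(\C^2)$ with $\Theta(0)=I$ and $\Theta(\Gamma)\subset\overline H$.

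For $0\ne\xi\in T_0\Gamma$, the vector $d\Theta(\xi)\in T_I\overline H\subset\mathrm{Hom}(I,S/I)$ sends $g_0$ to the nonzero quadratic form $-\sum\xi_jg_0/\ell_j$. On the other hand, vectors tangent to $Z_\bb$ send $I$ into $\m^3/I$. Therefore
$$\dim T_I\overline H\ge(n-3)+2>\dim\overline H.\qedhere$$
\end{proof}

\subsection{Divisors contained in $V$}
\begin{lemma}\label{lemin}
Let $B\subset V$ be closed and irreducible of dimension $n-4$. Then either $B$ lies in a member of $\DD$, or $B=D_{(3,d-1,d-2)}$. If the general ideal of $B$ has order at least four, then $B$ lies in a member $D_\ba$ of $\DD$ with $a_2<a_3$.
\end{lemma}
\begin{proof}
Consider the type of the general ideal of $B$. If it is non-decreasing of order three, there is nothing to prove. By Theorem \ref{thmIar}, there are three other possibilities.
\begin{enumerate}
\item The type is $(a,a-1,b)$ with $a-1\le b\le d-2$. Then $4\le a\le(2d+2)/3\le d-2$, and Lemma \ref{lemthree}(1) applies.
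\item The type is $(a,b,b-1)$ with $a\le b\le d-1$. If $b=d-1$, then $a=3$. Otherwise Lemma \ref{lemthree}(2) applies.
\item The type is $(b_0,b_1,b_2,b_3)$ with $4\le b_0\le\dots\le b_3\le d-3$. We use Lemma \ref{lemadj}. If $b_0+b_3\le d$, take $\ba=(b_1+1,b_2+1,b_0+b_3-2)$. Otherwise take $a_3=d-2$, and choose $a_1\le a_2$ with $b_i<a_i\le d-3$ and $a_1+a_2=d+2$. This is possible because $b_2\le d-4$ and $b_1+b_2+2\le d+2\le2(d-3)$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lemexc}
The variety $Y$ contains $D_{(3,d-1,d-2)}$ and is singular along it.
\end{lemma}
\begin{proof}
By Lemma \ref{lemthree}(2), the ideals $I=(g_0,h)+\m^d$, where $h$ has contacts $(3,d-1,d-1)$, are dense in this stratum up to changes of coordinates. Put $m=d-3$. Scale $h$ so that its restrictions to the three lines are
$$(1+\phi_0)\ell_1^2\ell_2,\qquad \kappa_1(1+\phi_1)\ell_0^m\ell_2^2,\qquad\kappa_2(1+\phi_2)\ell_0^m\ell_1^2.$$
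Fix a general $\gamma\in\C^*$, let $z\to0$, and put
$$c=(z^2,\ \kappa_1\gamma z^{m+1},\ \kappa_2z^{2m}),\qquad h_c=z^{-2m}w\,\ell_0^m\ell_1\ell_2\,(\ell_1+\gamma^{-1}z^{m-1}\ell_2).$$
By \eqref{eqroots}, the coefficients of $x^d$ in $h_c$ on the two branches at the origin satisfy
$$\eta_1\to A+A'\gamma^2,\qquad\eta_2\to A'',$$
where $A,A',A''$ are nonzero and independent of $\gamma$. So $I_c=(g_c,h_c)$ lies in $H$. By \eqref{eqpsi}, the limit of $\psi$ takes infinitely many values as $\gamma$ varies.

On the sheets, $h_c$ tends to $h$. By Lemma \ref{lemlimit}, $I_c$ tends to $(g_0,h):\m=I$. The ideal $I_c+\m^d$ contains $c_1^{-1}\ell_0^m\ell_1\ell_2^2$, which tends on the sheets to a nonzero multiple of $x^{d-1}1_1$.

The elements $x^{d-1}1_1$ and $x^{d-1}1_2$ are linearly independent modulo $I$. Indeed, a multiple of $h$ that lies in $(g_0)+\m^{d-1}$ belongs to $\m h$, so it has contact at least $d$ with the lines $\ell_1=0$ and $\ell_2=0$. Hence the ideals $J_i=I+(x^{d-1}1_i)$, $i=1,2$, are distinct, and $I_c+\m^d\to J_1$.

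So $(I,\psi,J_1)\in\widehat H$ for infinitely many $\psi$, and therefore for some $\psi$ with $\psi(f_d)=0$. Exchanging $\ell_1$ and $\ell_2$ gives the same for $J_2$. By Lemma \ref{lemgraph}(1), we have $I\in Y$, and the rational map $I'\mapsto I'+\m^d$ on $Y$ is undefined at $I$. A rational map to a projective variety is defined at the generic point of any divisor that meets the smooth locus. So $Y$ is singular along $D_{(3,d-1,d-2)}$.
\end{proof}

\subsection{Three points off a line}
\begin{proposition}\label{propY}
No dense open subset $U\cong\A^{n-3}$ of $Y$ is disjoint from all members of $\DD$.
\end{proposition}
\begin{proof}
Suppose that $U$ exists. It is smooth, so by Lemmas \ref{lemout}, \ref{lemin} and \ref{lemexc} it meets no boundary divisor. Hence $U^\circ=U\cap Y^\circ$ has complement of codimension at least two in $U$. So $U^\circ$ has trivial Picard group and only constant units.

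Let $\Sigma\subset\PP^2$ be the set of quadratic factors of $f_d$. By Lemma \ref{lemF}, the smooth locus $Y^*$ of $Y^\circ$ is a bundle of affine spaces over $\PP^2\setminus\Sigma$. Its Picard group is freely generated by the pullback of $\mathcal O(1)$. The divisorial components of $Y^*\setminus U^\circ$ form a basis of this group. So there is exactly one, and it is the zero locus of a section of $\mathcal O(\pm1)$.

Let $\mathcal Q=\m^2/\m^{d+1}$, and write $g^{(2)}$ for the quadratic part of $g\in\mathcal Q$. Let $\mathcal Q^*$ be the open set where $g^{(2)}$ is nonzero and does not divide $f_d$. Its complement has codimension two. The map
$$\pi:\mathcal Q^*\to Y^*,\qquad g\mapsto(g,f)+\m^{d+1},$$
is smooth and surjective, because it identifies $\mathcal Q^*$ with an open subset of the vector bundle with fiber $I/\m^{d+1}$.

Our section pulls back to a regular function on $\mathcal Q^*$, that is, to a polynomial $\Phi$ on $\mathcal Q$. It is homogeneous of degree $\pm1$, hence linear. It satisfies $\Phi((1+z)g)=\Phi(g)$ for $z\in\m$, so it depends only on $g^{(2)}$.

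Let $\ell,\ell'$ be distinct linear factors of $f_d$. The forms $\ell^2,\ell\ell',\ell'^2$ span $S_2$, so $\Phi(P_0)\ne0$ for one of them, say $P_0$. The set $\pi^{-1}(U^\circ)$ has complement of codimension at least two in $\{\Phi\ne0\}$. Since $U$ is affine, $\pi$ extends from this set to a morphism $\{\Phi\ne0\}\to U$.

For a general quadratic form $P$, the ideal $\pi(P)$ is graded, so it lies in the projective surface $F\subset Y^\circ$, over $P$. By continuity, $\pi(P_0)\in U$ is a point of $F$ over $P_0$. This is a singular point of $Y$, a contradiction.
\end{proof}

\section{The components of order three}

We prove the analogue of Proposition \ref{propY} for each $D_\ba\in\DD$. When $a_2<a_3$ the obstruction is a unit. When $a_2=a_3$ it is a double cover.

\subsection{The case $a_2<a_3$}
\begin{proposition}\label{propunit}
Let $W=D_\ba\in\DD$ with $a_2<a_3$. No dense open subset $U\cong\A^{n-3}$ of $W$ is disjoint from $Y$.
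\end{proposition}
\begin{proof}
By Macaulay's theorem, $I_{a_3+1}=\tau(I)S_{a_3}$ for a $\GL_2$-equivariant morphism $\tau:Z_\ba\to\PP(S_1)$. On $\Omega_\ba$, the form $\tau(I)$ is the tangent line of the branch of contact $a_3$. Indeed, the product of the equation of that branch with $\m^{a_3}$ has contact at least $a_i+2$ with the $i$th branch for every $i$, so it lies in $I$. By Lemma \ref{lemgraph}, an ideal $I\in\Omega_\ba$ lies in $Y$ whenever $\tau(I)$ divides $f_d$.

Compose $\tau$ with a coordinate on $\PP(S_1)$ whose zero and pole are factors of $f_d$. This gives a non-constant rational function on $W$. A prime divisor of the smooth locus of $W$ that misses $\Omega_\ba$ is $\GL_2$-stable, so $\tau$ maps it dominantly to $\PP(S_1)$. Hence all zeros and poles of our function on the smooth locus lie in $Y$. It would therefore be a non-constant unit on $U$.
\end{proof}

\subsection{The case $a_2=a_3$}
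Let $\ba=(a,b,b)$ with $4\le a<b$. By Macaulay's theorem, the graded ideals of this type are
\begin{equation}\label{eqabb}
(\ell P)+P\m^{a-2}+(\ker\psi')+\m^{b+2},\qquad \ell\in\PP(S_1),\quad(P,\psi')\in G_{(b+1,b+1)}.
\end{equation}
So $\ell$ and $P$ are morphisms on $Z_\ba$. For one type we need to know all limits of $\psi$.

\begin{lemma}\label{lemrel}
If $I\in\Omega_{(4,d-2,d-2)}$ and $(I,\psi)\in\widetilde H$, then $\psi(\ell\cdot I_{d-1})=0$.
\end{lemma}
\begin{proof}
Write $I=(g_0,h)$ as in \eqref{eqnormal2}, with $\alpha=(d-4,2,2)$ and $\deg h<n$. Then $\ell=\ell_0$ and $P=\ell_1\ell_2$. Choose a sequence of ideals $I'\in\Omega_{(d,d)}$ that tends to $(I,\psi)$ in $\widetilde H$. Choose $g',h'\in I'$ that tend to $g_0,h$ in $S/\m^n$, with $g'$ of order exactly two.

We have $\m\cdot(\partial_xg_0,\partial_yg_0)=\m^3$, and the forms $g_0/\ell_j$ span $S_2$. By the implicit function theorem, after changes of coordinates tending to the identity we may assume that $g'=g_c$ with $c\to0$. We take $h'$ to be a polynomial of degree less than $n$.

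Fix a small $\rho>0$. Far along the sequence, the scheme $g_c=h'=0$ has length $n$ over the disc $|x|\le\rho$. So it is supported at the origin, and $I'=(g_c,h')$. By Lemma \ref{lemci}, $h'$ has contact $d$ with both branches of $g_c$. No $c_j$ vanishes, since otherwise $\ell_j=0$ would be a branch with contact at most $d-2$.

The part of the normalization of $g_c=0$ over $|x|\le\rho$ is a sphere with three discs removed. On it,
$$w'=h'\big/\prod_j\ell_j^{\alpha_j}$$
is holomorphic and nowhere zero. On the $j$th boundary circle, $c_j^{\alpha_j}w'\to\kappa_j(1+\phi_j(x))$. So, far along the sequence, $\log w'$ is single-valued, and it maps each boundary circle into a disc of radius $O(\rho)$.

The image of $\log w'$ is compact and connected. By the open mapping theorem, its boundary lies in these three discs, so its diameter is $O(\rho)$. Since $\rho$ is arbitrary, we conclude that
$$c_j^{\alpha_j}w'(p_i)\to\kappa_j\qquad\text{for all }i,j.$$
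Thus $c_0^{d-4}$, $c_1^2$ and $c_2^2$ have the same order of magnitude, and $c_1,c_2=o(c_0)$. By \eqref{eqroots},
$$\eta_i=w'(p_i)\prod_j(p_i-r_j)^{\alpha_j}\sim c_0^{-2}\,\kappa_i(r_i-r_0)^{d-2}(r_1-r_2)^2\qquad(i=1,2).$$

Modulo $g_0$, the element $\ell_0h$ lies in $\m^{d-1}$. It gives a form in $I_{d-1}$ whose value at $(1,r_i)$ is $\kappa_i(r_i-r_0)^{d-3}(r_1-r_2)^2$ for $i=1,2$. This form and $PS_{d-3}$ span $I_{d-1}$. The claim follows by passing to the limit in \eqref{eqpsi}.
\end{proof}

\begin{proposition}\label{propcover}
Let $W=D_\ba\in\DD$ with $\ba=(a,b,b)$. No dense open subset $U\cong\A^{n-3}$ of $W$ is disjoint from $Y$ and from the other members of $\DD$.
\end{proposition}
\begin{proof}
Suppose that $U$ exists. Since $a\ge4$, we have $\dim S/(I+\m^4)\ge9$ on $W$. So $I_3$ is a line for every $I\in W$ of order three. Choose a general linear functional $\Lambda$ on $S_3$, and consider the rational function
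$$\Delta=\disc(I_3)/\Lambda(I_3)^4$$
on $W$. Call a prime divisor of the smooth locus of $W$ \textbf{odd} if $\Delta$ has odd order along it. The proof has four steps.

\textbf{Step 1, an odd divisor in $Z_\ba$.}
Put $N=y^2-x^2(x+\epsilon)$ and $I^\epsilon=(xN,\ x^b+y^{a-2}N)$. For every $\epsilon\in\C$, this ideal has colength $a+2b$ and contains $x^{b+1}$. It has initial forms with leading monomials $xy^2,y^a,x^{b+1}$ for $y>x$. These monomials generate an ideal of the same colength, so $I^\epsilon\in Z_\ba$.

The function $\Delta(I^\epsilon)$ has a simple zero at $\epsilon=0$. Since $Z_\ba$ is smooth, some odd divisor $B_0\subset Z_\ba$ passes through $I^0$.

Let $I=(g,h)\in B_0$ be close to $I^0$, with generators close to those of $I^0$. After a small linear change of coordinates, $g$ has cubic part $xy^2$ and a nonzero coefficient of $x^4$. So $g$ is a $D_5$ singularity, isomorphic to $x(y^2-x^3)$. Its two branches vary continuously with $g$, so the contacts of $h$ with them are at most $a$ and $2b$. As their sum is $n$, the ideal $I$ is $(a,b)$-cuspidal. Thus cuspidal ideals are Zariski dense in $B_0$.

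\textbf{Step 2, $B_0$ is the only odd divisor in $Z_\ba$.}
If $a<b$, then $\disc(I_3)=\disc(P)\,\mathrm{Res}(\ell,P)^2$ in the notation of \eqref{eqabb}. The locus $\disc(P)=0$ is irreducible, which proves the claim.

If $a=b$, a point of $G_\ba$ consists of a cubic $g$, a point $[h]$ of the plane $\PP(S_b/gS_{b-3})$, and a two-dimensional subspace of $S_{b+1}/gS_{b-2}\cong\C^3$ that contains $xh$ and $yh$. The last choice is unique unless $g$ divides $\ell h$ for a linear factor $\ell$ of $g$. For each $g$ this happens for finitely many $[h]$. So the preimage of the irreducible discriminant surface in $\PP(S_3)$ has only one divisorial component.

\textbf{Step 3, reduction to $\ba=(4,d-2,d-2)$.}
By Step 1, $\Delta$ is not a square. The coordinate ring of $U$ is factorial with constant units, so some odd divisor $B$ meets $U$. Let $\bb$ be the type of its general point.

If $\bb$ has order at least four, then $B$ lies in another member of $\DD$ by Lemma \ref{lemin}, which is excluded. If $\bb=(b_1,b_2,b_3)$ is not non-decreasing, then $\overline B=D_\bb$. This variety contains the ideal
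$$(\ell_0\ell_1\ell_2)+\ell_1\ell_2\m^{b_1-2}+\ell_2\m^{b_2}+\m^{b_3+2},$$
at which the discriminant is nonzero, so $B$ is not odd. Hence $D_\bb\in\DD$. This forces $\bb=\ba$ and $\overline B=\overline{B_0}$.

So $U$ contains an $(a,b)$-cuspidal ideal $I\in B_0$. By Lemma \ref{lemcusp}, $I$ lies in $D_{(a,b-1,b+1)^+}$. This is another member of $\DD$ unless $b=d-2$. Therefore $\ba=(4,d-2,d-2)$.

\textbf{Step 4, the last type.}
Choose coordinates in which $I=(x(y^2-x^3),h)$ with $h$ as in \eqref{eqcusp}, and let $\ev$ be evaluation at $(1,0)$. By Lemmas \ref{lemcusp} and \ref{lemgraph}(2), we have $(I,\ev)\in\widetilde H$. Since $I\notin Y$, the fiber of $\widetilde H$ over $I$ is finite.

The ideals $I'\in\overline H$ near $I$ are complete intersections, so the socles of the rings $S/I'$ form a line bundle. The element $x^d$ is a section of it, because $\m^{d+1}\subset I'$. At the points $(I',\psi)\in\widetilde H$ near $(I,\ev)$, we have $\ker\psi\subset I'$ and $S_d=\ker\psi\oplus\C x^d$. So the zero locus of this section is the preimage of $V$. That preimage therefore has a component $E$ of dimension $n-3$ through $(I,\ev)$.

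Since the fiber over $I$ is finite, the image of $E$ in $V$ also has dimension $n-3$. It is a member of $\DD$ that contains $I$, so it is $W$. By Lemma \ref{lemrel}, the relation $\psi(\ell\cdot I'_{d-1})=0$ holds on a dense subset of $E$. It is a closed condition over $Z_\ba$, so it holds at $(I,\ev)$.

At $I$ we have $P=y^2$ and $\ell=x$. But by \eqref{eqcusp}, the ideal $I$ contains $x^{d-1}w_2+x^{d-2}yw_3$, whose initial form has the nonzero value $w_2(0)$ at $(1,0)$. This is a contradiction.
\end{proof}

\subsection{Non-existence of a paving}
\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose that $X$ has an affine paving, and apply Lemma \ref{lemlast} to the components $\DD\cup\{Y\}$. One of them contains a dense open affine space that meets none of the others. By Proposition \ref{propY}, it is not $Y$. By Propositions \ref{propunit} and \ref{propcover}, it is not a member of $\DD$. So no paving exists. The first statement of the theorem is the case $f=x^uy^v$.
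\end{proof}

\section{Torus-stable pavings of $\Hilb^n(\{x^uy^v=0\},0)$}

Now let $X=\Hilb^n(\{x^uy^v=0\},0)$ with $n$ arbitrary, and put $d=u+v$. Let $\mathbb G\subset\mathbb T$ be the subgroup of scalars. The fixed locus $X^{\mathbb G}$ is the disjoint union of the closed sets $X\cap G_\ba$.

\begin{lemma}\label{lemfix}
If $X$ has a torus-stable affine paving, then every connected component $M$ of $X^{\mathbb G}$ is smooth at some $\mathbb T$-fixed point.
\end{lemma}
\begin{proof}
Let $U$ be the last cell that meets $M$. Then $U\cap M$ is open in $M$, and it is open and closed in $U^{\mathbb G}$. The fixed locus of a torus acting on an affine space is smooth. By Smith theory it is rationally acyclic \cite[Chapter III, \S10]{Bre}, so it is non-empty and connected. Hence $U\cap M=U^{\mathbb G}$ is smooth and contains the non-empty set $U^{\mathbb T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtorus}]
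For $n<2d$, use Theorem \ref{thmpos}. For $n\ge2d$, we find a component $M$ that violates Lemma \ref{lemfix}. The $\mathbb T$-fixed points of the surfaces $F_{x^uy^v}$ and $F_{x^uy^{v-1}}$ lie over $P=x^2$, $xy$ or $y^2$. Since $u\ge4$ and $v-1\ge4$, they are all singular by Lemma \ref{lemF}.

\begin{enumerate}
\item Let $2d\le n\le3d$. The ideal $\m^{d-4}$ has colength $\binom{d-3}2\ge d$. So there is a type $\bb$ of colength $n-2d$ whose ideals contain $\m^{d-4}$; for $n=2d$ we put $G_\bb=\{S\}$. Consider the ideals
$$PJ+(\ker\psi)+\m^{d+1},\qquad J\in G_\bb,\quad(P,\psi)\in G_{(d,d)}.$$
They have colength $n$ and a common type $\ba$. Their Hilbert function equals $2$ in degrees $d-2$ and $d-1$, so Macaulay's theorem gives $G_\ba\cong G_\bb\times G_{(d,d)}$. Take $M=X\cap G_\ba\cong G_\bb\times F_{x^uy^v}$.

\item Let $n>3d$, and put $r=n-2(d-1)\ge d+3$. Consider the ideals
$$\ell J+\m^r,\qquad\ell\in\PP(S_1),\quad J\in G_{(d-1,d-1)}.$$
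They have colength $n$ and a common type $\ba$. Their Hilbert function equals $1$ in degrees $d+1$ and $d+2$, so $G_\ba\cong\PP(S_1)\times G_{(d-1,d-1)}$. Such an ideal contains $x^uy^v$ exactly when $\ell\in\{x,y\}$ and $x^uy^v/\ell\in J$. Take for $M$ the connected component with $\ell=y$, which is isomorphic to $F_{x^uy^{v-1}}$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
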